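\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newcommand{\parname}{}
\newtheorem{numpar}[lemma]{\parname}
\newenvironment{para}[1]{\renewcommand{\parname}{#1}\begin{numpar}}{\end{numpar}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\tips}{\operatorname{tips}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Cutting trees and comparing opetopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kock, Joyal, Batanin and Mascari that
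the opetopes defined by zoom complexes are the types of the iterated
Baez-Dolan construction, and agree with Leinster's opetopes. The idea is to
fix the nesting of a constellation and to regard its null-spheres as identity
operations. The bijection between constellations and trees of trees then
follows by induction from one fact: a tree can be cut along a partition into
connected pieces in exactly one way. We also check that the bijection is an
isomorphism of monads.
\end{abstract}

\section*{Introduction}

Opetopes are the shapes of the cells in the approach to higher categories
initiated by Baez and Dolan~\cite{BD}. In Leinster's
version~\cite[\S 7.1]{Leinster} they are generated by passing repeatedly from
a monad $P$ to the monad for $P$-operads. (Cheng~\cite{Cheng} relates this to
other versions.) Kock, Joyal, Batanin and Mascari~\cite{KJBM} found an
elementary description of the outcome. An opetope is a chain of
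\emph{constellations}, that is, of trees with nested spheres drawn on them, in
which the nesting of each constellation is the tree of the next.

Their result has three parts \cite[Theorems 3.6, 3.13, 3.16]{KJBM}. Write
$P^+$ for the Baez-Dolan construction on a polynomial monad $P$.
\begin{enumerate}
\item[(A)] $P^{++}$ is isomorphic to the monad of $P$-constellations.
\item[(B)] The combinatorial $n$-opetopes are the types of the $n$th iterate of
the construction, starting from the identity monad on $\Set$.
\item[(C)] $P^+$ is the monad for $P$-operads, so these opetopes are
Leinster's.
\end{enumerate}
We prove all three, with nullary operations allowed throughout.

The substance lies in the bijection between $P^+$-trees and
$P$-constellations. In \cite{KJBM} it is given by two separate constructions.
One contracts spheres so as to decorate all the layers of a constellation, and
verifies three compatibility squares. The other carries out the substitutions
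prescribed by a $P^+$-tree edge by edge, and records a sphere for each. It
appeals to associativity to make the order irrelevant, and it must keep track
of the dots that vanish when a dotless tree is substituted.

In the proof of the bijection given here, no dot ever vanishes. We fix the
nesting tree $N$, and let each null-sphere be a dot carrying an identity
operation. A $P$-constellation is then a $P$-tree on a set of dots known in
advance, in which certain prescribed subsets are connected. Removing the root
dot of $N$ partitions that set, and cutting along the partition is a bijection.
This is the entire induction step. There are no spheres to track, no order of
substitutions to choose, and no second global construction to match with the
first. Having fixed $N$, we also get (B) by an induction that starts directly
from linear trees. For (C) we check a universal property, which makes the
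detour of \cite{KJBM} through categories of cartesian endofunctors and free
monads unnecessary.

The definitions, the statements and the resulting bijection are those of
\cite{KJBM}; only the argument differs, and its ingredients have precedents.
Null-spheres are already recorded as white dots in the formal definition of
constellation \cite[1.18]{KJBM}, although the proof of (A) there does not use
them, and Steiner's thin edges~\cite{Steiner} similarly put null-dots on a par
with leaves. The cutting lemma is folklore: compare the blobbed trees of
Kock~\cite{Kock-BD} and the nested trees used for
operahedra~\cite{LA}. The construction of free operads from trees is
classical \cite{BD,Leinster}. Later work has compared further formalisms with
one side of the theorem or the other: Steiner~\cite{Steiner} and
Leclerc~\cite{Leclerc} with zoom complexes, and Curien, Ho Thanh and
Mimram~\cite{CHM} and Uemura~\cite{Uemura} with polynomial monads. None of
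these results is used below.

Section~\ref{sec:opetopes} recalls the combinatorial definition of opetopes.
Section~\ref{sec:poly} fixes notation for polynomial monads and proves the
cutting lemma. In Section~\ref{sec:BD} we establish the bijection
(Proposition~\ref{key}), and then (A), (B) and (C) as Theorems~\ref{A},
\ref{B} and~\ref{C}.

\section{Opetopes}\label{sec:opetopes}

\begin{para}{Trees}
We describe trees by their incidences, as in \cite{Kock-trees}. A \emph{tree}
has a finite set of \emph{edges}, one of which is the \emph{root}, and a finite
set of \emph{dots}. Each dot has one output edge and an unordered, possibly
empty, set of input edges. No edge is the output of two dots. The root is not
an input, and every other edge is an input of exactly one dot. Descending from
any edge, from inputs to outputs, leads to the root.

A \emph{leaf} is an edge that is not an output, and a \emph{null-dot} is a dot
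without inputs. A tree is \emph{linear} if each dot has exactly one input. A
tree without dots is a single edge, called a \emph{unit tree}. Any other tree
consists of a \emph{root dot} with a smaller tree, a \emph{branch}, standing on
each of its inputs.

We call the leaves and null-dots of a tree $N$ its \emph{tips}. They form a
non-empty set $\tips(N)$. For a dot $x$, let $\tips(x)$ be the set of tips lying
above $x$ or equal to it.
\end{para}

\begin{para}{Kernels and subdivisions}
A \emph{kernel} in a tree $S$ is a non-empty set $K$ of dots that is connected
by the edges having both ends in $K$. The dots of a kernel and all their
incident edges form a tree $S|K$. A \emph{subdivision} of a tree $T$ is a tree
$S$ obtained by inserting dots with one input on the edges of $T$. The new dots
are called \emph{white} and the old ones \emph{black}.
\end{para}

\begin{para}{Constellations}\label{const}
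Following \cite[1.18]{KJBM}, a \emph{constellation} $T\to N$ consists of a
subdivision $S$ of $T$, a bijection between its black dots and the leaves of
$N$, and a bijection between its white dots and the null-dots of $N$. We use
these to identify the set of dots of $S$ with $\tips(N)$. The data must satisfy
the \emph{kernel rule}:
\[
\text{for every dot $x$ of $N$, the set $\tips(x)$ is a kernel in $S$.}
\]
We call $T$ the \emph{underlying tree} and $N$ the \emph{nesting}. In pictures,
$x$ is a sphere around $\tips(x)$, and a white dot is a null-sphere, enclosing
only a piece of an edge.
\end{para}

\begin{para}{Zoom complexes and opetopes}\label{opetope}
A \emph{zoom complex} of degree $n\geq0$ is a chain of constellations
\[
T_{-1}\to T_0\to T_1\to\cdots\to T_n .
\]
An isomorphism of zoom complexes consists of isomorphisms of the trees and of
their subdivisions, respecting the bijections. The complex is \emph{opetopic}
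if $T_k$ is linear for $k\leq2$ and has exactly one dot for $k\leq1$. An
\emph{$n$-opetope} is an isomorphism class of opetopic complexes of degree $n$
\cite[1.7, 1.19, 1.20]{KJBM}. We write $\OO^n$ for the set of $n$-opetopes.

The only tip of a linear tree is its leaf, so the constellations up to $T_2$
involve no choice. Thus $\OO^0$ and $\OO^1$ are singletons, and a $2$-opetope
amounts to the linear tree $T_2$.
\end{para}

\section{Polynomial monads and their trees}\label{sec:poly}

\begin{para}{Polynomial monads}\label{monad}
A \emph{polynomial endofunctor} $P$ is given by a set $I$ of \emph{types} and a
set $B$ of \emph{operations}. Each $b\in B$ has an output type $t(b)$, its
\emph{target}, and a finite set $E_b$ of inputs, whose types $s(e)$ are its
\emph{sources}. The functor acts on $\Set/I$ by
\[
P(X)=\sum_{b\in B}\ \prod_{e\in E_b}X_{s(e)} .
\]
A cartesian natural transformation between such functors is the same as a
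target-preserving map of operations together with type-preserving bijections
of inputs \cite[\S2]{GK}.

A \emph{polynomial monad} is a monad structure on $P$ with cartesian unit and
multiplication. In explicit terms, there is an \emph{identity} $1_i$ for each
type $i$, with target $i$ and a single input of type $i$. For each operation
$b$ and family $(b_e)_{e\in E_b}$ with $t(b_e)=s(e)$, there is a
\emph{composite} $b(b_e)$ with target $t(b)$, whose inputs are identified with
$\sum_eE_{b_e}$, respecting types. The unit and associative laws hold. Here and
below, an equation between operations includes the agreement of the
identifications of their inputs. From now on $P$ is a polynomial monad.
\end{para}

\begin{para}{$P$-trees}
A \emph{$P$-decoration} of a tree assigns a type to each edge, and to each dot
an operation $b$ with a bijection between its input edges and $E_b$. The input
edge $e$ must have type $s(e)$ and the output edge type $t(b)$. Let $\dec_P(N)$
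be the set of $P$-decorations of $N$, and $\tr(P)$ the set of isomorphism
classes of \emph{$P$-trees}, that is, of decorated trees.

An automorphism of a $P$-tree fixes the root, and if it fixes the output of a
dot then it fixes the inputs. So it is the identity, and we may speak of the
dots and edges of an element of $\tr(P)$. By a \emph{$P$-tree on a set $K$} we
mean a $P$-tree with set of dots $K$, up to isomorphisms fixing each dot.
\end{para}

\begin{para}{Grafting and evaluation}
Write $b(T_e)$ for the $P$-tree with operation $b$ at the root dot and branches
$T_e$. More generally, write $T(S_\ell)$ for the result of grafting onto each
leaf $\ell$ of $T$ a $P$-tree $S_\ell$ whose root has the type of $\ell$. The
\emph{value} $\ev T$ of a $P$-tree is an operation whose inputs are identified
with the leaves of $T$. It is defined by
\[
\ev{\text{unit tree of type }i}=1_i,\qquad \ev{b(T_e)}=b(\ev{T_e}).
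\]
By the unit law, a one-dot tree has the operation at its dot as value.
Induction on $T$, with the unit law for the base and associativity for the
step, gives
\begin{equation}\label{graft}
\ev{T(S_\ell)}=\ev T(\ev{S_\ell}).
\end{equation}
\end{para}

\begin{para}{Substitution}\label{subst}
Let $U$ be a $P$-tree, and for each dot $u$ let $S_u$ be a $P$-tree whose value
is the operation at $u$. The leaves of $S_u$ then correspond to the input edges
of $u$, so we can replace every $u$ by $S_u$. The result $U[S_u]$ has the same
leaves as $U$, and its dots are those of all the $S_u$. Recursively, a unit
tree is left unchanged, and if $U$ has root dot $v$ and branches $U_e$, then
\begin{equation}\label{rec-subst}
U[S_u]=S_v\bigl(U_e[S_u]\bigr).
\end{equation}
By \eqref{graft} and induction on $U$,
\begin{equation}\label{value}
\ev{U[S_u]}=\ev U .
\end{equation}
\end{para}

\begin{lemma}[Cutting]\label{cut}
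Let $K=K_1+\dots+K_r$ be a partition of a finite set into $r\geq1$ non-empty
parts. Then $(U;S_1,\dots,S_r)\mapsto S=U[S_1,\dots,S_r]$ is a bijection
between
\begin{enumerate}
\item[(i)] tuples in which $S_j$ is a $P$-tree on $K_j$, and $U$ is a $P$-tree
on $\{1,\dots,r\}$ with operation $\ev{S_j}$ at $j$, and
\item[(ii)] $P$-trees $S$ on $K$ in which every $K_j$ is a kernel.
\end{enumerate}
Under this bijection $S_j=S|K_j$.
\end{lemma}

\begin{proof}
Substitution joins the $S_j$ at their roots and leaves and keeps each of them
intact. So $K_j$ is a kernel and $S_j=S|K_j$. As no $S_j$ is a unit tree, no
two edges of $U$ are merged. Hence $U$ too can be read off from $S$: its edges
are the edges of $S$ that do not join two dots of the same part, and its dot
$j$ carries $\ev{S_j}$, with the root of $S_j$ as output and the leaves of
$S_j$ as inputs. This proves injectivity. For any $S$ as in (ii), the same
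description defines a $P$-tree $U$, since descending paths to the root in $S$
give such paths in $U$. Substituting the $S|K_j$ into $U$ restores $S$.
\end{proof}

\section{The Baez-Dolan construction}\label{sec:BD}

\subsection{Trees of trees}

\begin{para}{The monad $P^+$}\label{plus}
The types of $P^+$ are the operations of $P$, and its set of operations is
$\tr(P)$. The inputs of a $P$-tree $U$ are its dots, each typed by the
operation it carries, and the target of $U$ is $\ev U$. The identities are the
one-dot trees, and composition is substitution. The monad laws will come with
Theorem~\ref{C}, whose proof that $P^+$ is a monad uses only
Section~\ref{sec:poly}. They are not needed for Proposition~\ref{key}.
\end{para}

\begin{para}{$P$-constellations}\label{Pconst}
A \emph{$P$-constellation} is a constellation $T\to N$ with a $P$-decoration of
$T$. Let $\const_P(N)$ be the set of those with nesting $N$, up to isomorphisms
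that are the identity on $N$. To decorate $T$ is the same as to decorate its
subdivision $S$ with identities at the white dots. Therefore
\begin{quote}
$\const_P(N)$ is the set of $P$-trees $S$ on $\tips(N)$ that obey the kernel
rule and carry an identity at each null-dot of $N$.
\end{quote}
\end{para}

\begin{prop}\label{key}
For every tree $N$ there is a bijection
\[
\dec_{P^+}(N)\longrightarrow\const_P(N),\qquad M\longmapsto S(M),
\]
natural in isomorphisms of $N$, such that $\ev{S(M)}$ is the type of the root
of $M$.
\end{prop}

\begin{proof}
We use induction on $N$. If $N$ is a unit tree, a decoration is an element
$b\in B$, and it corresponds to a single black dot carrying $b$. If $N$ is a
single null-dot with its output edge, a decoration is a dotless $P$-tree, that
is, a type $i\in I$. The root then has type $1_i$, and the decoration
corresponds to a single white dot carrying $1_i$. In both cases this exhausts
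$\const_P(N)$.

Otherwise $N$ has branches $N_1,\dots,N_r$ with $r\geq1$, and the non-empty
sets $K_j=\tips(N_j)$ partition $\tips(N)$. A decoration $M$ of $N$ consists of
decorations $M_j$ of the $N_j$ and a $P$-tree $U$ on $\{1,\dots,r\}$ whose
operation at $j$ is the root type of $M_j$. By induction, this is the same as a
tuple $(U;S_1,\dots,S_r)$ as in Lemma~\ref{cut}(i) with
$S_j\in\const_P(N_j)$. By that lemma, it is the same as a $P$-tree $S$ on
$\tips(N)$ such that
\[
\text{each $K_j$ is a kernel in $S$, and }S|K_j\in\const_P(N_j).
\]
This says precisely that $S\in\const_P(N)$. Indeed, the kernel rule at the root
dot of $N$ always holds. Each $K_j$ is a singleton or is $\tips(x)$ for the
root dot $x$ of $N_j$, so the kernel rule makes it a kernel. And a subset of
$K_j$ is a kernel in $S$ if and only if it is one in $S|K_j$.

Finally $\ev S=\ev U$ by \eqref{value}, and $\ev U$ is the root type of $M$.
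The construction does not depend on the numbering of the branches, so it is
natural.
\end{proof}

\begin{para}{Example}
Let $P$ be the identity monad on $\Set$, which has one type and one unary
operation. A $P$-tree on a set is a linear order on it, so a $P^+$-tree is a
planar tree and a $P$-constellation is a bracketed word. For the word
$(a\,(\,)\,(b\,c))$, the tree $S$ is the string $a\,w\,b\,c$, with a white dot
$w$ for the empty brackets. The induction step cuts it as $a\mid w\mid b\,c$,
and $U$ records the order of the three pieces. In this case the proposition is
the unique parsing of bracketed words.
\end{para}

\begin{para}{The monad of $P$-constellations}\label{const-monad}
We spell out the structure described in \cite[3.5]{KJBM}. Let $(S,N)$ be a
$P$-constellation and $x$ a dot of $N$. If $x$ has inputs, the branches above
$x$ partition $\tips(x)$ into kernels. The \emph{layer} of $x$ is the $P$-tree
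$U$ obtained from $S|\tips(x)$ by contracting each of them to a dot, as in
Lemma~\ref{cut}. Its edges are edges of $S$. If $x$ is a null-dot, carrying
$1_i$ in $S$, its layer is the unit tree of type $i$.

The monad has $\tr(P)$ as its set of types, and the isomorphism classes of
$P$-constellations as operations. (These have no non-trivial automorphisms: an
automorphism fixes $S$, hence the tips of $N$, hence $N$.) The inputs of
$(S,N)$ are the dots of $N$, typed by their layers, and its target is its
underlying $P$-tree. The identities are the constellations whose nesting has
one dot.

Composition is performed one input at a time. Let $(S',N')$ have the layer of
$x$ as underlying $P$-tree. The composite at $x$ draws the spheres of $(S',N')$
in that layer. That is, in $N$ the dot $x$ is replaced by $N'$, and in $S$ the
white dots of $S'$ are inserted on the corresponding edges of the layer. If $x$
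is a null-dot, they replace the white dot $x$. That these data form a monad is
part of the next statement.
\end{para}

\begin{theorem}\label{A}
The bijection of Proposition~\ref{key} induces an isomorphism of polynomial
monads from $P^{++}$ to the monad of $P$-constellations, which is the identity
on types.
\end{theorem}

\begin{proof}
Letting $N$ vary and passing to isomorphism classes gives a bijection on
operations. On both sides the inputs are the dots of $N$, and the identities
are the operations for which $N$ has one dot. By construction, the $P$-tree
that $M$ assigns to a dot is the layer of that dot in $S(M)$. So sources agree.

Let $M^\circ$ be $M$ with its null-dots deleted, their output edges becoming
leaves. The recursion defining $S(M)$ is the one that evaluates $M^\circ$ in
the monad $P^+$, so
\[
S(M)=\ev{M^\circ}.
\]
Both remaining checks follow from this and from \eqref{graft} for $P^+$.

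\emph{Targets.} We recover $M$ by grafting the null-dots back onto $M^\circ$,
and their values are unit trees. So $\ev M$ is $S(M)$ with unit trees
substituted for the white dots. This is the underlying $P$-tree of the
constellation.

\emph{Composition.} Let $x$ be a dot of $M$ with operation $U$ and branches
$M_1,\dots,M_r$, and let $L$ be a $P^+$-tree with $\ev L=U$. Composing with $L$
at $x$ replaces the subtree $U(M_j)$ by $L(M_j)$, which changes the nesting as
prescribed. By \eqref{graft}, $S(L(M_j))$ is $S(L)$ with the $S(M_j)$
substituted for its black dots, and we have just seen that $S(L)$ is a
subdivision of $U$. So if $r\geq1$, the piece $U[S(M_j)]$ of $S(M)$ acquires
the white dots of $S(L)$ on the edges of $U$. If $r=0$, the white dot $x$ is
replaced by $S(L)$. The later steps of the recursion attach the same trees as
before to the root and leaves of this piece. The result is the composite
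of~\ref{const-monad}.
\end{proof}

\subsection{The monads of opetopes}

\begin{para}{Iteration}
Let $P^0$ be the identity monad on $\Set$, put $P^{n+1}=(P^n)^+$, and let
$\ZZ^n$ be the set of types of $P^n$. Then $\ZZ^0$ and $\ZZ^1$ are singletons,
and $\ZZ^n=\tr(P^{n-2})$ for $n\geq2$.
\end{para}

\begin{theorem}\label{B}
There are canonical bijections $\OO^n\cong\ZZ^n$ for all $n\geq0$.
\end{theorem}

\begin{proof}
For $n\leq1$ both sets are singletons. For $n\geq2$ and a tree $N$, let
$\OO^n(N)$ be the set of opetopic complexes of degree $n$ with $T_n=N$, up to
isomorphisms that are the identity on $N$. It suffices to give bijections
\[
\OO^n(N)\cong\dec_{P^{n-2}}(N),
\]
natural in isomorphisms of $N$. For $n=2$, both sides are singletons if $N$ is
linear, and are empty otherwise. An element of $\OO^{n+1}(N)$ is a
constellation $T\to N$ together with an element of $\OO^n(T)$, up to
isomorphisms that are the identity on $N$. By induction, the second item may be
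replaced by a $P^{n-2}$-decoration of $T$. Hence, by Proposition~\ref{key},
\[
\OO^{n+1}(N)\cong\const_{P^{n-2}}(N)\cong\dec_{P^{n-1}}(N).\qedhere
\]
\end{proof}

By Theorem~\ref{A}, the target of an opetope of dimension at least $3$ is
obtained by dropping the last constellation, and its sources are the layers of
that constellation. In lower dimensions sources and targets lie in singletons.

\subsection{Comparison with Leinster's opetopes}

\begin{para}{$P$-operads}\label{operads}
In Leinster's definition \cite[\S4.2]{Leinster}, a \emph{$P$-operad} is a
monoid in $(\Set/I)/P1=\Set/B$ for the product
$A\otimes A'=A\times_BP(A')$. This set lies over $B$ through the multiplication
of $P$, and the unit object is $I\to B$.

Give each $a\in A$ the inputs and target of its image in $B$. An element of
$A\otimes A$ is then an $a$ with a matching family $(a_e)$. So a $P$-operad is
a set $A$ over $B$ with identities and composites as in~\ref{monad}, lying over
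those of $P$ and using the same identifications of inputs. In particular $A$ is
the set of operations of a polynomial monad, and Section~\ref{sec:poly} applies
to it.

Leinster starts from the identity monad on $\Set$, and repeatedly replaces a
monad $P$ by the free-$P$-operad monad on $\Set/P1$. The $n$th monad so
obtained acts on a slice of $\Set$, and the base of that slice is his set of
$n$-opetopes \cite[\S7.1]{Leinster}.
\end{para}

\begin{theorem}\label{C}
For every polynomial monad $P$, the structure $P^+$ of~\ref{plus} is a
polynomial monad, and it is the free-$P$-operad monad. Consequently the
opetopes of~\ref{opetope} are Leinster's.
\end{theorem}

\begin{proof}
For $X$ over $B$, the set $P^+(X)$ consists of the $P$-trees in which each dot
is labelled by an element of $X$ over its operation. It lies over $B$ by
evaluation. Grafting is associative and has the unit trees as identities, so by
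\eqref{graft} it makes $P^+(X)$ a $P$-operad. The one-dot trees give a map
$X\to P^+(X)$ over $B$.

Let $A$ be a $P$-operad and $f:X\to A$ a map over $B$. Apply $f$ to the labels
of a tree and evaluate in $A$. This extends $f$ to a map $P^+(X)\to A$. It lies
over $B$, because $A\to B$ preserves identities and composites, and it is a map
of operads by \eqref{graft} for $A$. It is the only such extension, since every
tree is built from unit trees and one-dot trees by grafting. Thus $P^+(X)$ is
free on $X$.

The resulting monad acts on maps by relabelling, and its unit forms one-dot
trees. Its multiplication is evaluation in the operad $P^+(X)$, which is the
recursion \eqref{rec-subst} for substitution. So it is the structure
of~\ref{plus}, which therefore satisfies the monad laws.

By induction, Leinster's $n$th monad is $P^n$. His set of $n$-opetopes is thus
$\ZZ^n$, which is $\OO^n$ by Theorem~\ref{B}.
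\end{proof}

\end{document}
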